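\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Radiation Conditions on the Lattice]%
{A Short Proof of the Radiation Conditions for Difference
Schr\"{o}dinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shaban and Vainberg showed that the equation $(\Delta+q-\lambda)\psi=f$ on
$\Z^d$, with finitely supported $f$ and $q$, has exactly one outgoing and one
incoming solution at every non-threshold point $\lambda$ of the continuous
spectrum, and that these solutions are the boundary values of the resolvent.
A short proof of this theorem is given. It covers all dimensions and all such
$\lambda$, including those for which the Fermi surface is not convex. The
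boundary values, their mean square bound and their asymptotics are read off
from one integral over time. Uniqueness is obtained by following a wave packet
back to infinity. The potential is handled by division with remainder by a
quadratic polynomial, which replaces the irreducibility of the complex Fermi
surface and the theory of several complex variables.
\end{abstract}

\medskip\noindent\textbf{AMS Classification:} 35P25, 47B39

\bigskip

\noindent\textbf{1. Introduction: }The subject of this paper is the equation
\begin{equation}
(\Delta+q-\lambda)\psi=f,\qquad
\Delta\psi(\xi)=\sum_{j=1}^{d}\bigl(\psi(\xi+e_j)+\psi(\xi-e_j)\bigr),
\label{eq}
\end{equation}
on $\Z^d$. Here $e_1,\dots,e_d$ is the standard basis, $f$ and $q$ belong to
the space $C_0(\Z^d)$ of finitely supported functions, and $q$ is real. The
Fourier transform
\[
\widehat\psi(k)=(2\pi)^{-d/2}\sum_{\xi\in\Z^d}\psi(\xi)e^{-ik\cdot\xi},
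\qquad k\in T^d=\R^d/2\pi\Z^d,
\]
turns $\Delta$ into multiplication by $\phi(k)=2\sum_j\cos k_j$. The critical
values of $\phi$ form the set $S_0=\{2d-4j:0\le j\le d\}$. Throughout the
paper we fix
\[
\lambda\in S=[-2d,2d]\setminus S_0 ,
\]
so that the Fermi surface $\Gamma=\{k\in T^d:\phi(k)=\lambda\}$ is smooth.

A solution of (\ref{eq}) can be selected in two ways. The limiting absorption
principle takes the pointwise limit of
$\mathcal R_\eta f=(\Delta+q-\eta)^{-1}f$ as $\eta\to\lambda\pm i0$. The
radiation conditions prescribe the behavior of $\psi$ at infinity. Eskina
\cite{es} justified the first method, and found the radiation conditions when
$\Gamma$ is strictly convex. Shaban and Vainberg \cite{sv} found them for every
$\lambda\in S$ and showed that the two methods agree. Our aim is a simpler
proof of their theorem.

Some geometry is needed to state it. Let $\Omega$ be the unit sphere in $\R^d$,
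and put $\nu=\nabla\phi/|\nabla\phi|$ wherever $\nabla\phi\ne0$. The principal
curvatures of $\Gamma$ at $k$ are the eigenvalues of the quadratic form
$-\phi''(k)/|\nabla\phi(k)|$ restricted to the tangent plane. Let $K(k)$ be
their product and $\sigma(k)$ the signature of this form. (If $d=1$, then
$K=1$ and $\sigma=0$.) The singular directions form the compact set
\[
\Omega_0=\{\nu(k):k\in\Gamma,\ K(k)=0\},
\]
and $\Omega_0=-\Omega_0$ because $\phi$ is even. The components $V$ of
$\Omega\setminus\Omega_0$ are called non-singular domains. Since $\Gamma$ is
compact and $\nu:\Gamma\to\Omega$ is a local diffeomorphism where $K\ne0$,
each $\omega\in V$ has the same finite number $m=m_V$ of preimages
\[
k^1(\omega),\dots,k^m(\omega)\in\Gamma,\qquad \nu(k^s(\omega))=\omega .
\]
Near any point of $V$ they can be numbered so as to depend smoothly on
$\omega$. The conditions below are local in $\omega$ and refer to such a
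numbering. We always write $\omega=\xi/|\xi|$, and estimates in $V$ are
understood as $|\xi|\to\infty$, uniformly for $\omega$ in compact subsets.

The class $W_\pm$ consists of the functions $\psi$ such that
\begin{equation}
\sum_{|\xi|\le R}|\psi(\xi)|^2\le CR,\qquad R\ge1, \label{mean}
\end{equation}
and, in every non-singular domain,
\begin{equation}
\psi(\xi)=|\xi|^{-\frac{d-1}2}\sum_{s=1}^{m}a^s_\pm(\omega)\,
e^{\pm ik^s(\omega)\cdot\xi}+O\bigl(|\xi|^{-\frac{d+1}2}\bigr) \label{asym}
\end{equation}
with smooth amplitudes $a^s_\pm$. The class $W'_\pm$ consists of the functions
that satisfy (\ref{mean}) and, in every non-singular domain, split as
$\psi=\psi_1+\dots+\psi_m$, where for $1\le j\le d$
\begin{equation}
\psi_s(\xi)=O\bigl(|\xi|^{-\frac{d-1}2}\bigr),\qquad
\psi_s(\xi+e_j)=e^{\pm ik^s_j(\omega)}\psi_s(\xi)
+O\bigl(|\xi|^{-\frac{d+1}2}\bigr). \label{rad}
\end{equation}
These are the classes of \cite{sv}, where (\ref{mean}) appears in an equivalent
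form with dyadic shells. The theorem of Shaban and Vainberg (Theorem
\ref{main} below) says that \emph{the limits $\mathcal R_{\lambda\pm i0}f$
exist, belong to $W_\pm\subset W'_\pm$, and are the only solutions of
{\rm(\ref{eq})} in $W'_\pm$.}

The proof in \cite{sv} has three parts. The asymptotics comes from stationary
phase on a family of level surfaces, followed by the analysis of a principal
value integral over the energy. Uniqueness comes from Green's formula, which
requires an estimate of the solution near the singular directions and a
summation by parts for each pair of waves. Finally, the potential is treated
by a theorem of Rellich type. Following Kuchment and Vainberg \cite{kv}, it is
derived from the irreducibility of the complexified surface $\Gamma$, and the
derivation also uses the removal of singularities of codimension two and the
Nullstellensatz.

Later work has kept these tools. Isozaki and Morioka extended the Rellich
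theorem to the interior thresholds by the same complex analytic method
\cite{im1}, and derived the asymptotics for convex $\Gamma$ from the principal
value integral \cite{im2}. Ando, Isozaki and Morioka \cite{aim} treated general
lattices. They avoid convexity by replacing (\ref{rad}) with a wave front set
condition in the style of Agmon and H\"ormander \cite{ah}, and their Rellich
theorem again rests on the complex Fermi surface and the Nullstellensatz. For
$d=2$, Ganguly and Liu \cite{gl} recently excluded embedded eigenvalues for
potentials with power decay, by Carleman estimates and a recurrence in one
coordinate.

We replace each of the three parts by a shorter argument.
\begin{itemize}
\item The free resolvent is written as a time integral of a wave packet. This
one formula gives the limit, the bound (\ref{mean}) and the expansion
(\ref{asym}), with no principal values.
\item An outgoing solution of the free homogeneous equation is tested against a
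wave packet sent far into the past. Its Fourier transform then turns out to be
supported on a null subset of $\Gamma$, which (\ref{mean}) forbids unless the
solution is zero. Green's formula is not used, and different waves never have
to be compared.
\item The Rellich theorem is reduced to the fact that a polynomial of degree
one cannot have two roots. Only real points of $\Gamma$ occur.
\end{itemize}
Apart from textbook analysis, the only result quoted is the stationary phase
formula.

Several ingredients are borrowed. The time integral and Lemma \ref{packet} are
standard in time-dependent scattering theory; see \cite[Section XI.3]{rs}. The
description of outgoing solutions through their frequencies, and the smoothing
argument that ends Section 2, come from \cite{ah} and
\cite[Theorem 7.1.27]{ho}. Rellich's theorem has long been viewed as a
division problem; see \cite{li}, \cite{ho73}. The reduction to a finite linear
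system in Section 3, the plan of showing that a homogeneous solution has finite
support, and the curvature formula in the appendix are taken from \cite{sv}.

Section 2 deals with the case $q=0$, and Section 3 with general $q$. A lemma on
the geometry of $\Gamma$ is proved in the appendix. Complex conjugation
commutes with $\Delta+q$ and interchanges the two signs in all statements, so
the proofs are written for the upper sign only.

\bigskip

\noindent\textbf{2. The Unperturbed Equation: }Let
$R_\eta=(\Delta-\eta)^{-1}$. We write $O(r^{-\infty})$ for a quantity that is
$O(r^{-n})$ for every $n$. To a function $b\in C^\infty(T^d)$ we attach the
wave packet
\[
w_b(t,\xi)=(2\pi)^{-d/2}\int_{T^d}b(k)\,
e^{i[k\cdot\xi-t(\phi(k)-\lambda)]}\,dk .
\]
By Parseval's equality, $\|w_b(t,\cdot)\|_{l^2}=\|b\|_{L^2}$ for all $t$. The
packet travels with the velocities $\nabla\phi(k)$, $k\in\supp b$, in the
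following sense.

\begin{lemma}\label{packet}
Suppose that $M^{-1}<|\nabla\phi|<M$ on $\supp b$, and let $Q\subset\Omega$ be
an open set containing $\nu(\supp b)$. Then
$w_b(t,\xi)=O((1+t+|\xi|)^{-\infty})$ for all $t\ge0$ and $\xi\in\Z^d$ outside
the cone
\[
M^{-1}|\xi|<t<M|\xi|,\qquad \xi/|\xi|\in Q .
\]
\end{lemma}

\begin{proof}
The gradient of the phase is $G=\xi-t\nabla\phi(k)$. For $k\in\supp b$ and real
$(t,\xi)\ne0$ with $t\ge0$, it can vanish only in the cone, which is open. By
homogeneity and compactness, $|G|\ge c(t+|\xi|)$ outside the cone. The operator
$-i|G|^{-2}G\cdot\nabla_k$ leaves the exponential unchanged, and each
integration by parts with it gains a factor $(t+|\xi|)^{-1}$.
\end{proof}

\begin{theorem}\label{lap}
For $f\in C_0(\Z^d)$, the pointwise limits $R_{\lambda\pm i0}f$ exist. They
solve $(\Delta-\lambda)\psi=f$ and satisfy {\rm(\ref{mean})}.
\end{theorem}

\begin{proof}
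Take $\chi\in C^\infty(T^d)$ equal to $1$ near $\Gamma$ and to $0$ near the
critical points of $\phi$. Choose $M$ with $M^{-1}<|\nabla\phi|<M$ on
$\supp\chi$, and put $b=\chi\widehat f$. For $\operatorname{Im}\eta>0$ we have
$(\phi-\eta)^{-1}=i\int_0^\infty e^{-it(\phi-\eta)}dt$, and hence
\[
R_\eta f(\xi)=(2\pi)^{-d/2}\int_{T^d}
\frac{(1-\chi)\widehat f}{\phi-\eta}\,e^{ik\cdot\xi}\,dk
+i\int_0^\infty e^{it(\eta-\lambda)}w_b(t,\xi)\,dt .
\]
As $\eta\to\lambda+i0$, the first term tends to a Fourier coefficient of a
smooth function. The second has a limit by dominated convergence, since
$w_b(\cdot,\xi)$ is integrable by Lemma \ref{packet} with $Q=\Omega$. Thus
$\psi=R_{\lambda+i0}f$ exists and
\begin{equation}
\psi(\xi)=i\int_0^\infty w_b(t,\xi)\,dt+O(|\xi|^{-\infty}). \label{time}
\end{equation}
The equation $(\Delta-\eta)R_\eta f=f$ passes to the pointwise limit.

For $|\xi|\le R$, the part $t>MR$ of the integral in (\ref{time}) is
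$O(R^{-\infty})$ by Lemma \ref{packet}. By Parseval's equality, the remaining
part satisfies
\[
\Bigl\|\int_0^{MR}w_b(t,\cdot)\,dt\Bigr\|_{l^2}^2
=(2\pi)^{d/2}\int_0^{MR}\!\!\int_0^{MR}w_{|b|^2}(t-t',0)\,dt\,dt'\le CR ,
\]
because $|w_{|b|^2}(t,0)|$ is even in $t$ and integrable, again by Lemma
\ref{packet}. This proves (\ref{mean}).
\end{proof}

The radiation conditions say nothing about the singular directions. The next
lemma, proved in the appendix, shows that few frequencies travel in those
directions.

\begin{lemma}\label{geom}
The map $\nu:\Gamma\to\Omega$ is onto, so that $m_V\ge1$. The compact set
$\Gamma_0=\{k\in\Gamma:\nu(k)\in\Omega_0\}$ has surface measure zero.
\end{lemma}

\begin{theorem}\label{free}
The inclusions $W_\pm\subset W'_\pm$ hold. For $f\in C_0(\Z^d)$, the function
$R_{\lambda\pm i0}f$ belongs to $W_\pm$, and it is the only solution of
$(\Delta-\lambda)\psi=f$ in $W'_\pm$.
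\end{theorem}

\noindent\textbf{Remark. }The proof gives the amplitudes of
$R_{\lambda\pm i0}f$:
\begin{equation}
a^s_\pm(\omega)=
\frac{\sqrt{2\pi}\;\widehat f(\pm k)\,e^{\pm i\pi(\sigma(k)+2)/4}}
{\sqrt{|K(k)|}\;|\nabla\phi(k)|},\qquad k=k^s(\omega). \label{amp}
\end{equation}
In particular, $a^s_-=\overline{a^s_+}$ when $f$ is real.

\medskip

Conditions (\ref{rad}) enter the proof only through the following lemma. If $u$
satisfies (\ref{mean}), then $|u(\xi)|\le C(1+|\xi|)^{1/2}$, so $\widehat u$ is
a distribution on $T^d$. For a smooth function
$p(k)=\sum_{y\in\Z^d}p_ye^{ik\cdot y}$ put
\[
p(D)u(\xi)=\sum_{y\in\Z^d}p_y\,u(\xi+y).
\]
As $p_y=O(|y|^{-\infty})$, this function obeys the same pointwise bound as $u$.
Its Fourier transform is $p\widehat u$.

\begin{lemma}\label{filter}
Let $u\in W'_+$ and $p\in C^\infty(T^d)$. Then, in every non-singular domain,
\[
p(D)u(\xi)=\sum_{s=1}^m p(k^s(\omega))\,u_s(\xi)
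+O\bigl(|\xi|^{-\frac{d+1}2}\bigr).
\]
\end{lemma}

\begin{proof}
Let $|y|\le|\xi|^{1/2}$, and join $\xi$ to $\xi+y$ by a shortest lattice path.
It has $O(|y|)$ steps, and along it the direction, and hence $k^s$, changes by
$O(|y|/|\xi|)$. By (\ref{rad}), a step $\pm e_j$ of the path multiplies $u_s$
by $e^{\pm ik^s_j(\omega)}$, up to an error $O(|y|\,|\xi|^{-(d+1)/2})$.
Therefore
\[
u_s(\xi+y)=e^{ik^s(\omega)\cdot y}u_s(\xi)
+O\bigl(|y|^2|\xi|^{-\frac{d+1}2}\bigr).
\]
Multiply by $p_y$ and sum over $s$ and $y$. The omitted terms, with
$|y|>|\xi|^{1/2}$, contribute $O(|\xi|^{-\infty})$ both to $p(D)u(\xi)$ and to
$p(k^s(\omega))$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{free}. }\emph{The asymptotics.} We use
the stationary phase formula \cite[Theorems 7.7.1, 7.7.5, 7.7.6]{ho}. Let
$F\in C_0^\infty(\R^n)$, and let $\Psi(x,\omega)$ be real and smooth. Suppose
that for all $\omega$ in a compact set the critical points of
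$\Psi(\cdot,\omega)$ on $\supp F$ are non-degenerate. Then, uniformly in
$\omega$ as $r\to\infty$,
\[
\int Fe^{ir\Psi}dx=\Bigl(\frac{2\pi}r\Bigr)^{n/2}
\sum\frac{F\,e^{ir\Psi}\,e^{\frac{i\pi}4\operatorname{sgn}\Psi''}}
{|\det\Psi''|^{1/2}}+O\bigl(r^{-\frac n2-1}\bigr),
\]
where the sum is taken over the critical points.

Keep the notation of (\ref{time}). Put $r=|\xi|$ and $t=r\tau$, and take
$\theta\in C_0^\infty(0,\infty)$ equal to $1$ on $[M^{-1},M]$. By Lemma
\ref{packet}, inserting $\theta(\tau)$ into (\ref{time}) changes the integral
by $O(r^{-\infty})$. So
\begin{gather*}
\psi(\xi)=\frac{ir}{(2\pi)^{d/2}}\int_\R\int_{T^d}\theta(\tau)b(k)\,
e^{ir\Psi}\,dk\,d\tau+O(r^{-\infty}),\\
\Psi=k\cdot\omega-\tau(\phi(k)-\lambda).
\end{gather*}
The critical points of $\Psi$ in the variables $(k,\tau)$, $\tau>0$, are given
by $\phi(k)=\lambda$ and $\omega=\tau\nabla\phi(k)$. For $\omega\in V$ they are
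the points $k=k^s(\omega)$, $\tau=1/|\nabla\phi(k)|$. There
$\theta b=\widehat f(k)$ and $r\Psi=k\cdot\xi$.

At a critical point, take orthonormal coordinates in $k$ with the last axis
along $\omega$. Then
\[
\Psi''=\begin{pmatrix}
H&*&0\\ *&*&-|\nabla\phi|\\ 0&-|\nabla\phi|&0
\end{pmatrix},
\]
where $H$ is the restriction of $-\phi''/|\nabla\phi|$ to the tangent plane of
$\Gamma$. Adding multiples of the last row and column to the others removes the
starred entries and changes neither the determinant nor the signature. Hence
\begin{equation}
\det\Psi''=-K|\nabla\phi|^2,\qquad \operatorname{sgn}\Psi''=\sigma .
\label{hess}
\end{equation}
After a partition of unity on $T^d$, the stationary phase formula with $n=d+1$
gives (\ref{asym}) with the amplitudes (\ref{amp}). In view of Theorem
\ref{lap}, $\psi\in W_+$.

\smallskip
\emph{The inclusion $W_+\subset W'_+$.} Let $\psi_s$ be the $s$-th term of
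(\ref{asym}), with the remainder added to $\psi_1$. Lift $k^s$ locally to
$\R^d$ and put $\Phi(x)=k^s(x/|x|)\cdot x$. The derivatives of $k^s(x/|x|)$ are
tangent to $\Gamma$, hence orthogonal to $x$. So $\nabla\Phi=k^s$, and
\[
\Phi(\xi+e_j)=\Phi(\xi)+k^s_j(\omega)+O(|\xi|^{-1}).
\]
Under the same shift the factor $|\xi|^{-(d-1)/2}a^s_+(\omega)$ changes by
$O(|\xi|^{-(d+1)/2})$. This gives (\ref{rad}).

\smallskip
\emph{Uniqueness.} The class $W'_+$ is linear. So let $u\in W'_+$ and
$(\Delta-\lambda)u=0$; we must show that $u=0$. Since
$(\phi-\lambda)\widehat u=0$, the distribution $\widehat u$ is supported on
$\Gamma$, and $e^{-it(\phi-\lambda)}\widehat u=\widehat u$ for all $t$.

We first show that $\supp\widehat u\subset\Gamma_0$. Let
$k^0\in\Gamma\setminus\Gamma_0$. The direction $-\nu(k^0)$ is non-singular.
Choose an open cap $Q\subset\Omega$ around $\nu(k^0)$, so small that the
closure of $-Q$ is disjoint from $Q$ and lies in a non-singular domain. The set
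$U=\nu^{-1}(Q)$ is a neighborhood of $k^0$ in $T^d$. Given
$b\in C_0^\infty(U)$, take $p\in C_0^\infty(U)$ with $pb=b$, and put $v=p(D)u$.
If $\omega\in-Q$, then $\nu(k^s(\omega))=\omega\notin Q$, so
$p(k^s(\omega))=0$ for all $s$. By Lemma \ref{filter},
\begin{equation}
v(\xi)=O\bigl(|\xi|^{-\frac{d+1}2}\bigr),\qquad \omega\in-Q. \label{small}
\end{equation}
On the other hand, for every $t$,
\[
\langle\widehat u,b\rangle
=\langle p\widehat u,\,b\,e^{-it(\phi-\lambda)}\rangle
=\sum_{\xi\in\Z^d}v(\xi)\,w_b(t,-\xi),
\]
where $\langle\cdot,\cdot\rangle$ is the action of a distribution on a test
function. Let $t\to+\infty$, and let $M$ be as in Lemma \ref{packet}. By
(\ref{small}) and the Cauchy--Schwarz inequality, the terms with $\omega\in-Q$
and $|\xi|>t/M$ contribute at most
\[
C\|b\|_{L^2}\Bigl(\sum_{|\xi|>t/M}|\xi|^{-d-1}\Bigr)^{1/2}=O(t^{-1/2}).
\]
The other terms contribute $O(t^{-\infty})$, by Lemma \ref{packet} and the
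polynomial bound on $v$. Hence $\langle\widehat u,b\rangle=0$, that is,
$\widehat u=0$ in $U$.

It remains to use (\ref{mean}). Let $\Gamma_0^\varepsilon$ be the closed
$\varepsilon$-neighborhood of $\Gamma_0$ in $T^d$. Each of its points has the
form $k+r\nu(k)$ with $|r|\le\varepsilon$ and
$k\in\Gamma\cap\Gamma_0^{2\varepsilon}$: take for $k$ a nearest point of
$\Gamma$. Since $\Gamma_0$ is closed and has area zero (Lemma \ref{geom}),
\[
\operatorname{vol}\Gamma_0^\varepsilon\le
C\varepsilon\operatorname{area}(\Gamma\cap\Gamma_0^{2\varepsilon})
=o(\varepsilon).
\]
Let $\beta$ be a Schwartz function on $\R^d$ with $\beta(0)=1$ whose Fourier
transform is supported in the unit ball, and put
$u_\varepsilon(\xi)=\beta(\varepsilon\xi)u(\xi)$. Then
$\supp\widehat u_\varepsilon\subset\Gamma_0^\varepsilon$. Applying (\ref{mean})
with $R=2^j/\varepsilon$, $j\ge0$, we get
$\|u_\varepsilon\|_{l^2}^2\le C\sum_j4^{-j}2^j/\varepsilon=2C/\varepsilon$.
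Therefore
\[
|u_\varepsilon(\xi)|\le\|\widehat u_\varepsilon\|_{L^1}
\le(\operatorname{vol}\Gamma_0^\varepsilon)^{1/2}\|u_\varepsilon\|_{l^2}
\to0\qquad\text{as }\varepsilon\to0 .
\]
Since $u_\varepsilon(\xi)\to u(\xi)$, we conclude that $u=0$. \qed

\bigskip

\noindent\textbf{3. The Perturbed Equation: }The passage to general $q$ rests
on the following lemma, which takes the place of the complex analysis in
\cite{sv}. Its proof uses only that $|\lambda|<2d$.

\begin{lemma}\label{div}
If $g\in C_0(\Z^d)$ and $\widehat g=0$ on $\Gamma$, then $g=(\Delta-\lambda)h$
for some $h\in C_0(\Z^d)$.
\end{lemma}

\begin{proof}
Write $k=(k',k_d)$, $z=e^{ik_d}$ and $c(k')=\lambda-2\sum_{j<d}\cos k_j$, so
that $\phi-\lambda=z+z^{-1}-c$. Modulo $\phi-\lambda$ we have
$z^{n+1}+z^{n-1}\equiv cz^n$ for all $n\in\Z$, and this relation reduces every
power of $z$ to a combination of $1$ and $z$. Hence
\[
\widehat g=(\phi-\lambda)\widehat h+A(k')+B(k')z,
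\]
where $\widehat h$, $A$ and $B$ are trigonometric polynomials. Since
$|\lambda|<2d$, the open set $\{k':|c(k')|<2\}$ is not empty. Over each of its
points lie two points of $\Gamma$ with different values of $z$, and $A+Bz$
vanishes at both. Thus $A=B=0$ on this open set, and therefore identically.
\end{proof}

\begin{lemma}\label{inj}
If $g\in C_0(\Z^d)$ and $g+qR_{\lambda\pm i0}g=0$, then $g=0$.
\end{lemma}

\begin{proof}
Put $\psi=R_{\lambda+i0}g$, so that $g=-q\psi$. The number
$\sum\psi\overline g=-\sum q|\psi|^2$ is real. By Parseval's equality and the
coarea formula, its imaginary part equals
\[
\lim_{\varepsilon\to+0}\int_{T^d}
\frac{\varepsilon\,|\widehat g|^2}{(\phi-\lambda)^2+\varepsilon^2}\,dk
=\pi\int_\Gamma\frac{|\widehat g|^2}{|\nabla\phi|}\,d\Gamma .
\]
Hence $\widehat g=0$ on $\Gamma$, and Lemma \ref{div} gives
$g=(\Delta-\lambda)h$ with $h\in C_0(\Z^d)$. Letting $\eta\to\lambda+i0$ in
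$R_\eta g=h+(\eta-\lambda)R_\eta h$, we find that $\psi=h$. Thus
$(\Delta+q-\lambda)h=0$. If $h\ne0$, take a point $\xi\in\supp h$ with the
largest first coordinate. The equation at $\xi+e_1$ reads $h(\xi)=0$, a
contradiction. So $h=0$ and $g=0$.
\end{proof}

\begin{theorem}\label{main}
Let $\lambda\in S$ and $f,q\in C_0(\Z^d)$, with $q$ real. Then the pointwise
limits $\psi_\pm=\mathcal R_{\lambda\pm i0}f$ exist. The function $\psi_\pm$ is
the unique solution of {\rm(\ref{eq})} in $W_\pm$, and also the unique solution
in $W'_\pm$. Its amplitudes are given by {\rm(\ref{amp})} with $f$ replaced by
$f-q\psi_\pm$.
\end{theorem}

\begin{proof}
Let $X$ be the finite-dimensional space of functions supported in
$\supp f\cup\supp q$. The operators $I+qR_\eta$ act in $X$. By Theorem
\ref{lap} they converge to $I+qR_{\lambda+i0}$ as $\eta\to\lambda+i0$, and the
limit is invertible by Lemma \ref{inj}. So for $\eta$ close to $\lambda$ the
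functions $g_\eta=(I+qR_\eta)^{-1}f$ are defined, and they converge in $X$ to
$g=(I+qR_{\lambda+i0})^{-1}f$. Since $(\Delta+q-\eta)R_\eta g_\eta=f$, we
obtain
\[
\mathcal R_\eta f=R_\eta g_\eta\to R_{\lambda+i0}g=:\psi_+
\]
pointwise. The limit solves (\ref{eq}), and $g=f-q\psi_+$. By Theorem
\ref{free}, $\psi_+\in W_+\subset W'_+$, and its amplitudes are as stated.

Conversely, let $\psi\in W'_+$ solve (\ref{eq}), and put
$\widetilde g=f-q\psi\in X$. Then $(\Delta-\lambda)\psi=\widetilde g$, so
$\psi=R_{\lambda+i0}\widetilde g$ by Theorem \ref{free}. It follows that
$(I+qR_{\lambda+i0})\widetilde g=f$. Hence $\widetilde g=g$ and $\psi=\psi_+$.
\end{proof}

\bigskip

\noindent\textbf{4. Appendix: }

\medskip

\noindent\textbf{Proof of Lemma \ref{geom}. }Let $\omega\in\Omega$; we may
assume that $|\omega_d|=\max_j|\omega_j|$. Since $\lambda\in S$, there are
signs $\epsilon_1,\dots,\epsilon_{d-1}$ whose sum $E$ satisfies
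$|\lambda/2-E|<1$. For $0\le\alpha\le\pi$ put $\kappa=\sin\alpha/|\omega_d|$
and define $k\in T^d$ by $\sin k_j=-\kappa\omega_j$ for all $j$, together with
\[
\cos k_j=\epsilon_j\sqrt{1-\kappa^2\omega_j^2}\quad(j<d),\qquad
\cos k_d=\cos\alpha .
\]
As $\alpha$ goes from $0$ to $\pi$, $\phi(k)/2$ moves continuously from $E+1$
to $E-1$. So $k\in\Gamma$ for some $\alpha\in(0,\pi)$. There
$\nabla\phi(k)=2\kappa\omega$ with $\kappa>0$, that is, $\nu(k)=\omega$.

For the second assertion let $d\ge2$, as $\Gamma_0$ is empty when $d=1$. The
calculation (\ref{hess}) is valid at any $k\in\Gamma$, with $\omega=\nu(k)$.
Expanding $\det\Psi''$ in the original coordinates, where $\phi''$ is diagonal,
we see that $K$ is a positive multiple of
\[
P(c)=\sum_{j=1}^d(1-c_j^2)\prod_{l\ne j}c_l,\qquad c_j=\cos k_j .
\]
The map $k\mapsto c$ sends $\Gamma$ into the hyperplane
$L=\{c:\sum_jc_j=\lambda/2\}$. We have $P(0,c_2,\dots,c_d)=c_2\cdots c_d$.
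Non-zero numbers $c_2,\dots,c_d$ with sum $\lambda/2$ exist unless $d=2$ and
$\lambda=0$, and in that case $\lambda\in S_0$. So the polynomial $P$ is not
identically zero on $L$, and its zeros form a null subset of $L$.

The map $k\mapsto c$ is a local diffeomorphism from $\Gamma$ to $L$ at the
points where all $\sin k_j\ne0$. The other points form a null subset of
$\Gamma$. Indeed, on the tori $\{k_j=0\}$ and $\{k_j=\pi\}$ we have
$\nabla\phi\perp e_j$, so $\Gamma$ meets these tori transversally. Thus the set
$Z=\{k\in\Gamma:K(k)=0\}$ is null in $\Gamma$. Its smooth image
$\Omega_0=\nu(Z)$ is then null in $\Omega$. Finally, $\nu$ is a local
diffeomorphism on $\Gamma\setminus Z$, so $\Gamma_0\setminus Z$ is null as
well. \qed

\end{document}
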